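\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Holomorphic VOAs of minimal weight four]{Holomorphic vertex operator algebras of minimal weight four in every arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we study the central charges of holomorphic vertex operator algebras with few primary vectors of small weight.
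We prove that every arithmetic progression of multiples of $8$ contains infinitely many central charges of strongly regular holomorphic vertex operator algebras with no primary vectors of weight $1$, $2$ or $3$.
As an application, we show that every sufficiently large multiple of $8$ is the central charge of a strongly regular holomorphic vertex operator algebra with only one such primary vector, up to scalar.
The proof uses non-abelian orbifold constructions associated with tensor powers of the $E_8$-lattice vertex operator algebra.
\end{abstract}
\maketitle

\section{Introduction}
The central charge $c$ of a strongly regular holomorphic vertex operator algebra (VOA) is a multiple of $8$.
For $c=24$, the classification program has come to an end.
The $70$ VOAs with $V_1\neq0$ were constructed and characterized by orbifold constructions (see \cite{EMS,LS,MS} and the references therein), and a proof of the uniqueness of the moonshine VOA has recently been given in \cite{DJJR}.
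For larger $c$, even the lattice VOAs are too numerous to be listed.
The natural question is then for which $c$ there are analogues of the moonshine VOA, that is, holomorphic VOAs whose first homogeneous subspaces are as small as possible.

Following H\"ohn \cite{Ho}, the \emph{minimal weight} of $V$ is the least weight in which $V$ is larger than the subVOA generated by its conformal vector.
It is $1$ for lattice VOAs and $2$ for the moonshine VOA.
For a holomorphic VOA it is at most $\lfloor c/24\rfloor+1$, and $V$ is said to be \emph{extremal} if equality holds.
Extremal VOAs were proposed in \cite{Wi} as duals of pure three-dimensional gravity.

For even unimodular lattices, the theorem of Conway and Thompson gives a large minimum in every large rank divisible by $8$.
Its proof depends on the mass formula, and for VOAs even the minimal weight $3$ is hard to reach.
Gem\"unden and Keller \cite{GK1,GK2} examined many orbifolds of extremal lattices; they obtained VOAs with $V_1=0$ and $\dim V_2=48$ for $c=48$, and with $V_1=0$ and $\dim V_2=12$ for $c=72$.
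Keller, Roberts and Roberts \cite{KRR} observed that an orbifold of a lattice VOA has minimal weight at most $4$.
They also constructed an example of minimal weight $4$ with $c=128$, under the conjecture that a certain class in the third cohomology of a $2$-group, called the \emph{anomaly}, is trivial.

The vanishing of anomalies usually imposes divisibility conditions on $c$.
Congruences for extremal VOAs are also predicted by topological modular forms (\cite{LP}).
One may therefore suspect that a minimal weight greater than $2$ forces some congruence on $c$, such as $c\in16\Z$.
We will show that there is no such congruence, and that one additional primary vector is enough to cover all large central charges.

\begin{theorem}\label{Thm:main}
\begin{enumerate}[{\rm (1)}]
\item For every odd integer $r\ge7$, there exists a strongly regular holomorphic VOA of central charge $8(2^r-1)$ and minimal weight $4$.
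\item Let $a$ and $N$ be positive integers.
Then $a+N\Z$ contains an infinite arithmetic progression such that, for each of its terms $n$, there exists a strongly regular holomorphic VOA of central charge $8n$ and minimal weight $4$.
\item For every $c\in8\Z$ with $c\ge1\,600\,000$, there exists a strongly regular holomorphic VOA $V$ of central charge $c$ such that
$$V_1=0,\qquad \dim V_2=2,\qquad V_3=L(-1)V_2.$$
\end{enumerate}
\end{theorem}

The theorem does not settle the existence of extremal VOAs, and it is weaker than a full analogue of the Conway--Thompson theorem, since the minimal weight does not grow with $c$.
We are also unable to remove the primary vector of weight $2$ in (3); see Remark \ref{R:open}.

Let us explain the idea for (1).
The $E_8$-lattice VOA $V_L$ has a $2$-group $E$ of automorphisms such that $V_L^E$ has minimal weight at least $4$.
The anomaly of the diagonal action of $E$ on $V_L^{\otimes n}$ is $n$ times that of $E$, so nothing is gained from this action when $n$ is odd.
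Instead, we index the tensor factors by the non-zero elements of $\F_{2^r}$, and use a group $P$ of $E$-valued polynomial functions on $\F_{2^r}$ of small degree.
The group $P$ is large enough to have the same fixed points as $E^n$ up to weight $3$.
On the other hand, it is so small that $H^3(P,\C^\times)$ has no non-zero element fixed by $\F_{2^r}^\times$.
Hence the anomaly vanishes, and we never have to compute a cocycle or an action on a twisted module.

The group $E$ is the well-known subgroup $2^{5+10}$ of $E_8(\C)$ (cf.\ \cite{Gr}).
The use of an extraspecial group to remove the Heisenberg vectors of weight $2$ and $3$ follows \cite{KRR}.
The group $P$ is a non-abelian version of a Reed--Muller code, and the vanishing argument is modeled on McEliece's theorem on the divisibility of weights in cyclic codes (\cite{McE}).
Divisible codes play a similar role for framed VOAs (\cite{LY}).

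\medskip

The article is arranged in the following way.
In Section 2, we collect the facts on twisted modules, orbifold constructions and group cohomology that will be needed.
In Section 3, we describe the group $E$.
In Section 4, we define the group $P$ and prove Theorem \ref{Thm:main} (1).
In Section 5, we treat the prime $3$ by a similar method and prove Theorem \ref{Thm:main} (2) and (3) by using permutation orbifolds.

\begin{center}
{\bf Notations}
\begin{small}
\begin{longtable}{ll}
$\alpha(V,G)$& the anomaly of $G\subset\Aut V$, an element of $H^3(G,\C^\times)$.\\
$A^*$& the dual space of an elementary abelian group $A$.\\
$E$, $Z$, $X$& the $2$-group in Section 3, a central subgroup of it, and $X=E/Z$.\\
$L$, $M$& the $E_8$-lattice and a sublattice isometric to $\sqrt2E_8$.\\
$O(\hat L)$& the group of lifts of isometries of $L$, a subgroup of $\Aut V_L$.\\
$R_d$& the functions $\F_{2^r}\to\F_2$ of degree at most $d$ which vanish at $0$.\\
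$\rho(V,g)$& the conformal weight of $V[g]$.\\
$V^G$& the fixed-point subVOA of $G$.\\
$V[g]$& the irreducible $g$-twisted module of a holomorphic VOA $V$.\\
$\widetilde V_G$& a holomorphic VOA obtained from $V$ and $G$ as in Theorem \ref{T:orb}.\\
\end{longtable}
\end{small}
\end{center}

\section{Preliminary}
In this section, we state the known results on which the construction depends, and prove a few simple lemmas.

\subsection{Holomorphic VOAs and minimal weights}
A VOA is \emph{strongly regular} if it is of CFT-type, self-dual, $C_2$-cofinite and rational.
Throughout this article, a \emph{holomorphic} VOA means a strongly regular VOA $V$ of positive central charge whose only irreducible module is $V$.
Let $\omega$ be the conformal vector of $V$.
The subVOA generated by $\omega$ has dimensions $1,0,1,1,2$ in weights $0,1,2,3,4$.
Hence the minimal weight of $V$ is at least $4$ if and only if
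\begin{equation}\label{E:min}
V_1=0,\qquad V_2=\C\omega,\qquad V_3=\C L(-1)\omega,
\end{equation}
and it is equal to $4$ if, in addition, $\dim V_4\ge3$.

\subsection{Conformal weights of twisted modules}
Let $V$ be a holomorphic VOA and let $g\in\Aut V$ have finite order.
By \cite{DLM}, there is a unique irreducible $g$-twisted module $V[g]$.
Let $\rho(V,g)$ denote its conformal weight, that is, its lowest $L(0)$-eigenvalue.
The uniqueness implies
\begin{equation}\label{E:add}
\rho(V\otimes V',g\otimes g')=\rho(V,g)+\rho(V',g').
\end{equation}

\begin{lemma}[\cite{BDM}]\label{L:perm}
Let $V$ be a holomorphic VOA of central charge $c$, and let $g$ be a permutation of the factors of $V^{\otimes m}$ with cycle lengths $\ell_1,\dots,\ell_k$.
Then
$$\rho(V^{\otimes m},g)=\frac{c}{24}\sum_{i=1}^k\left(\ell_i-\frac1{\ell_i}\right).$$
In particular, $\rho(V^{\otimes m},g)\ge c/16$ if $g\neq1$.
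\end{lemma}

The next lemma is a consequence of the explicit construction of twisted modules for lattice VOAs.

\begin{lemma}[{\cite{DL}, cf.\ \cite[Section 4]{LS}}]\label{L:lat}
Let $K$ be an even unimodular lattice and set $\h=\C\otimes_\Z K\subset(V_K)_1$.
Let $g\in\Aut V_K$ have finite order.
\begin{enumerate}[{\rm (1)}]
\item If $g$ preserves $\h$ and its eigenvalues on $\h$, counted with multiplicity, are $\exp(2\pi\sqrt{-1}\lambda_j)$ with $0\le\lambda_j<1$, then
$\rho(V_K,g)\ge\frac14\sum_j\lambda_j(1-\lambda_j)$.
\item If $g=\exp(-2\pi\sqrt{-1}v_{(0)})$ with $v\in\mathbb{Q}\otimes_\Z K$, then
$\rho(V_K,g)=\frac12\min\{(\beta|\beta)\mid\beta\in v+K\}$.
\end{enumerate}
\end{lemma}

\subsection{Orbifold constructions associated with solvable groups}
Let $V$ be a holomorphic VOA and let $G$ be a finite solvable subgroup of $\Aut V$.
Assume that $\rho(V,g)>0$ for all $g\in G\setminus\{1\}$.
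Then $V^G$ is strongly regular (\cite{Mi,CM}).
The twisted modules $V[g]$, $g\in G$, are the simple objects of a pointed fusion category.
Its associativity constraint defines a class
$$\alpha(V,G)\in H^3(G,\C^\times),$$
which we call the \emph{anomaly}, and the module category of $V^G$ is the Drinfeld center of this category (\cite{Ki,DNR,McR}).
For a subgroup $H$ of $G$, the restriction of $\alpha(V,G)$ to $H$ is $\alpha(V,H)$.
We write cohomology groups additively.

\begin{theorem}[\cite{EMS,EG}, see also {\cite[Section 2]{GK2}}]\label{T:orb}
Let $V$ and $G$ be as above.
\begin{enumerate}[{\rm (1)}]
\item If $G=\langle g\rangle$ has order $n$, then $\alpha(V,G)=0$ if and only if $\rho(V,g)\in(1/n)\Z$.
\item If $\alpha(V,G)=0$, then $V^G$ has a holomorphic extension
$$\widetilde V_G=V^G\oplus\bigoplus_{g}W^g,$$
where $g$ runs over representatives of the non-identity conjugacy classes of $G$ and $W^g$ is an irreducible $V^G$-submodule of $V[g]$.
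\end{enumerate}
\end{theorem}

We will use this theorem in the following form.

\begin{proposition}\label{P:orb}
Let $V$ be a holomorphic VOA and let $G=P\rtimes\Gamma$ be a subgroup of $\Aut V$, where $P$ is a finite $p$-group and $\Gamma=\langle\gamma\rangle$ has order $n$ prime to $p$.
Assume the following:
\begin{enumerate}[{\rm (I)}]
\item $\rho(V,g)>3$ for all $g\in G\setminus\{1\}$;
\item $\rho(V,\gamma)\in(1/n)\Z$;
\item $H^3(P,\C^\times)^\Gamma=0$.
\end{enumerate}
Then $V^G$ has a holomorphic extension $\widetilde V_G$ with $(\widetilde V_G)_i=(V^G)_i$ for $i\le3$.
\end{proposition}
\begin{proof}
The restriction of $\alpha(V,G)$ to the normal subgroup $P$ is fixed by $\Gamma$, and hence it is zero by (III).
The restriction to $\Gamma$ is zero by (II) and Theorem \ref{T:orb} (1).
Applying the transfer maps, we see that $\alpha(V,G)$ is annihilated by the coprime integers $n$ and $|P|$.
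Thus $\alpha(V,G)=0$, and Theorem \ref{T:orb} (2) applies.
By (I), the modules $W^g$ have no vectors of weight at most $3$.
\end{proof}

\subsection{Cohomology of elementary abelian groups}
Let $A$ be a finite elementary abelian $p$-group and set $A^*=\Hom(A,\F_p)$.

\begin{lemma}\label{L:coh}
The following hold as $\Aut A$-modules.
\begin{enumerate}[{\rm (1)}]
\item If $p=2$ and $j\ge1$, then $H^j(A,\F_2)$ and $H^j(A,\C^\times)$ are quotients of $(A^*)^{\otimes j}$.
\item If $p$ is odd, then $H^3(A,\C^\times)$ is a quotient of $(A^*)^{\otimes3}\oplus(A^*)^{\otimes2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the K\"unneth formula, $H^j(A,\C^\times)\cong H^{j+1}(A,\Z)$ is annihilated by $p$ for $j\ge1$.
The long exact sequence associated with the $p$-th power map of $\C^\times$ then shows that $H^j(A,\F_p)\to H^j(A,\C^\times)$ is surjective.
It is well-known that $H^j(A,\F_2)\cong\Sym^jA^*$ for $p=2$, and that $H^3(A,\F_p)\cong\bigwedge^3A^*\oplus(A^*\otimes A^*)$ for odd $p$.
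\end{proof}

\begin{lemma}\label{L:digit}
Let $p$ be a prime and let $k,r\ge1$.
If a sum of $k$ powers of $p$ is divisible by $p^r-1$, then $k\ge r(p-1)$.
\end{lemma}
\begin{proof}
Reduce the exponents modulo $r$, replace $p$ equal terms by their sum, and repeat.
These operations preserve the class of the sum modulo $p^r-1$ and do not increase the number of terms.
We arrive at a positive integer $\sum_{j=0}^{r-1}k_jp^j$ with $0\le k_j\le p-1$ and $\sum_jk_j\le k$.
Since it is divisible by $p^r-1$, all $k_j$ are equal to $p-1$.
\end{proof}

\section{A $2$-group of automorphisms of the $E_8$-lattice VOA}
In this section, we define the group $E$ and verify the properties of it that will be used later.

\subsection{The $E_8$-lattice and isometries}
We regard $\Z^8$ as the set of integer-valued functions on $\F_2^3$.
Set
\begin{align*}
L&=\{x/\sqrt2\mid x\in\Z^8,\ x\bmod2\text{ is an affine function}\},\\
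M&=\{x/\sqrt2\mid x\in\Z^8,\ x\bmod2\text{ is constant},\ \textstyle\sum_ix_i\in4\Z\}.
\end{align*}
The affine functions form the Hamming code, so $L$ is the $E_8$-lattice.
The lattice $M/\sqrt2$ is the usual model $D_8^+$ of the $E_8$-lattice.
Hence $M$ has minimum norm $4$, $(M|M)\subset2\Z$ and $|L/M|=16$.
Note also that $2L\subset M$.

Let $H$ be the subgroup of $O(L)$ generated by the translations of $\F_2^3$ and the sign changes $x\mapsto(-1)^fx$ for affine functions $f$.

\begin{lemma}\label{L:H}
\begin{enumerate}[{\rm (1)}]
\item $H$ contains $-1$ and acts irreducibly on $\h=\C\otimes_\Z L$.
\item For $h\in H$, we have $h^2=\pm1$, $(h-1)L\subset M$ and $(h-1)M\subset2L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sign changes act on the eight coordinate axes by distinct characters, and the translations permute the axes transitively.
This proves (1).

The difference between an affine function and its translate is constant, which gives $h^2=\pm1$.
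Let $x/\sqrt2\in L$.
If $h$ is a translation, then $(h-1)x$ is constant modulo $2$ and its coordinates have sum $0$.
If $h$ is the sign change by $f$, then $(h-1)x$ is even and its coordinates have sum $-2\sum_{f(i)=1}x_i$; this belongs to $4\Z$ since the Hamming code is self-dual.
Hence the generators of $H$ preserve $M$ and act trivially on $L/M$, and so does every $h\in H$.
Finally,
$$((h-1)M|L)=(M|(h^{-1}-1)L)\subset(M|M)\subset2\Z,$$
and $(h-1)M\subset2L$ since $L$ is unimodular.
\end{proof}

\subsection{Lifts to the lattice VOA}
Recall from \cite{FLM} that $\Aut V_L$ has a subgroup $O(\hat L)$ which is an extension of $O(L)$ by $\Hom(L,\Z_2)$.
Here $\chi\in\Hom(L,\Z_2)$ fixes the Heisenberg VOA $M(1)$ and multiplies $e^\beta$ by $(-1)^{\chi(\beta)}$.
The group $O(\hat L)$ has a central involution $\theta$ lifting $-1$.
In addition, an involution $h\in O(L)$ has a lift $\phi_h$, a so-called standard lift, such that
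\begin{equation}\label{E:square}
\phi_h^2(e^\beta)=(-1)^{(\beta|h\beta)}e^\beta\qquad(\beta\in L)
\end{equation}
(see \cite{EMS} and \cite[Section 4.2]{LS}).

\begin{definition}
Let $E$ be the preimage of $H$ in $O(\hat L)$, and let $Z$ be the subgroup of $E$ generated by $\theta$ and $\Hom(L/M,\Z_2)$.
\end{definition}

\begin{lemma}\label{L:E}
The subgroup $Z$ is central in $E$, and both $Z$ and $X:=E/Z$ are elementary abelian $2$-groups.
\end{lemma}
\begin{proof}
Since $H$ acts trivially on $L/M$, the group $Z$ is generated by central involutions of $E$.
Let $g\in E$ be a lift of $h\in H$.
It suffices to show that $g^2\in Z$, which is clear for $h=1$.

Assume that $h$ has order $2$ and write $g=\chi\phi_h$.
By \eqref{E:square}, $g^2$ multiplies $e^\beta$ by $(-1)^{\chi(\beta+h\beta)+(\beta|h\beta)}$.
For $\beta\in M$, we have $\beta+h\beta\in2L$ and $(\beta|h\beta)\in2\Z$ by Lemma \ref{L:H}.
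Hence $g^2\in\Hom(L/M,\Z_2)$.

Assume that $h^2=-1$.
Then $g^2=\theta\chi$ for some $\chi\in\Hom(L,\Z_2)$.
Since $\chi$ commutes with $g$, it vanishes on $(h-1)L$.
This lattice is contained in $M$ and has index $|\det(h-1)|=16$ in $L$.
Hence it is equal to $M$, and $g^2\in Z$.
\end{proof}

\begin{lemma}\label{L:fix}
We have $(V_L^Z)_1=0$, and $V_L^E$ satisfies \eqref{E:min}.
\end{lemma}
\begin{proof}
We have $V_L^Z=V_M^\theta$.
Since $M$ has no roots, $(V_M)_1=\h$, on which $\theta$ acts by $-1$.

The fixed-point subVOA of $\Hom(L,\Z_2)$ is $V_{2L}$.
Since $2L$ has minimum norm $8$, the VOAs $V_L^E$ and $M(1)^H$ agree up to weight $3$.
The subspaces of $M(1)^{\langle-1\rangle}$ of weight $1$, $2$ and $3$ are $0$, $\h(-1)\h(-1)\1\cong\Sym^2\h$ and $\h(-2)\h(-1)\1\cong\h\otimes\h$.
By Lemma \ref{L:H} (1) and Schur's lemma, each of the last two has a one-dimensional space of $H$-invariants.
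\end{proof}

\begin{lemma}\label{L:E8wt}
If $g\in\Aut V_L$ has finite order $k>1$, then $\rho(V_L,g)\ge1/k^2$.
\end{lemma}
\begin{proof}
The group $\Aut V_L$ is the connected group $E_8(\C)$ (\cite{DN}).
Hence $g$ is conjugate to $\exp(-2\pi\sqrt{-1}v_{(0)})$ for some $v\in(1/k)L\setminus L$.
Every vector in $v+L$ has norm at least $2/k^2$, and Lemma \ref{L:lat} (2) gives the result.
\end{proof}

\section{Orbifold constructions of central charge $8(2^r-1)$}
In this section, we prove Theorem \ref{Thm:main} (1) by verifying the hypotheses of Proposition \ref{P:orb}.
Let $r\ge7$ be an odd integer.
Set
$$F=\F_{2^r},\qquad n=2^r-1,\qquad U=\bigotimes_{t\in F^\times}V_L.$$
Then $U$ is the lattice VOA associated with $L^{\oplus n}$, and $n\equiv1\pmod3$.

\subsection{A group of polynomial functions}
We write $Z$ and $X$ additively.
Choose $g_1,\dots,g_k\in E$ whose images form a basis of $X$, and identify $(z,x)\in Z\times X$ with $zg_1^{x_1}\cdots g_k^{x_k}\in E$, where $x_i\in\{0,1\}$ are the coordinates of $x$.
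By Lemma \ref{L:E}, the product of $E$ is
\begin{equation}\label{E:law}
(z,x)(z',x')=(z+z'+b(x,x'),\,x+x'),
\end{equation}
where $b(x,x')=\sum_ix_ix_i'\,g_i^2+\sum_{i>j}x_ix_j'\,[g_i,g_j]$ is a bilinear map $X\times X\to Z$.

We regard $F$ as an $r$-dimensional vector space over $\F_2$.
For $d=1,2$, let $R_d$ be the space of polynomial functions $F\to\F_2$ of degree at most $d$ which vanish at $0$.
We view elements of $X\otimes R_1$ and $Z\otimes R_2$ as functions on $F$ with values in $X$ and $Z$.

\begin{definition}
Set
$$P=\{(z(t),x(t))_{t\in F^\times}\mid z\in Z\otimes R_2,\ x\in X\otimes R_1\}\subset E^n\subset\Aut U.$$
Fix a generator $\xi$ of $F^\times$.
Let $\gamma\in\Aut U$ be the permutation $t\mapsto\xi t$ of the tensor factors, and set $\Gamma=\langle\gamma\rangle$.
\end{definition}

Since $R_1R_1\subset R_2$, it follows from \eqref{E:law} that $P$ is a group.
Since multiplication by $\xi$ is $\F_2$-linear, $\Gamma$ normalizes $P$.
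Set $G=P\rtimes\Gamma$.
We have a $\Gamma$-equivariant central extension
\begin{equation}\label{E:ext}
1\longrightarrow A\longrightarrow P\longrightarrow B\longrightarrow1,\qquad A=Z\otimes R_2,\quad B=X\otimes R_1.
\end{equation}

\begin{proposition}\label{P:H3}
We have $H^3(P,\C^\times)^\Gamma=0$.
\end{proposition}
\begin{proof}
The $F$-space $F\otimes R_1$ is spanned by the functions $t\mapsto t^{2^i}$, and $F\otimes R_2$ is spanned by these functions and their pairwise products.
The element $\gamma$ acts on the function $t\mapsto t^e$ by the scalar $\xi^{-e}$.
Hence every eigenvalue of $\gamma$ on $A^*$ or $B^*$ has the form $\xi^e$, where $e$ is a sum of one or two powers of $2$.

Let $i+j=3$ and set $T^{i,j}=(B^*)^{\otimes i}\otimes(A^*)^{\otimes j}$.
Every eigenvalue of $\gamma$ on $T^{i,j}$ has the form $\xi^e$, where $e$ is a sum of at least three and at most six powers of $2$.
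Since $r\ge7$, Lemma \ref{L:digit} shows that $\xi^e\neq1$.
Thus $(T^{i,j})^\Gamma=0$.

Now consider the Lyndon--Hochschild--Serre spectral sequence of \eqref{E:ext}.
It gives a $\Gamma$-stable filtration of $H^3(P,\C^\times)$ whose factors are subquotients of the groups
$$H^i(B,H^j(A,\C^\times)),\qquad i+j=3.$$
For $j\ge1$, the coefficient group is an $\F_2$-space on which $B$ acts trivially, so this group is $H^i(B,\F_2)\otimes H^j(A,\C^\times)$.
For $j=0$, it is $H^3(B,\C^\times)$.
In both cases it is a quotient of $T^{i,j}$ by Lemma \ref{L:coh} (1).
Since $\Gamma$ has odd order, taking $\Gamma$-fixed points is exact on finite abelian $2$-groups, and we obtain the result.
\end{proof}

\subsection{Fixed points and twisted modules}

\begin{lemma}\label{L:UG}
The VOA $U^G$ satisfies \eqref{E:min}.
\end{lemma}
\begin{proof}
Let $1\le i\le3$.
The space $U_i$ has a basis consisting of pure tensors $u=\bigotimes_tu_t$, where each $u_t$ is a homogeneous eigenvector of $Z$ and $u_t=\1$ for all but at most three $t$.
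These tensors are eigenvectors of $A$, so $(U^A)_i$ is spanned by those fixed by $A$.

Let $t_1,t_2,t_3\in F^\times$ be distinct.
For $j=2,3$, there is $f_j\in R_1$ with $f_j(t_1)=1$ and $f_j(t_j)=0$.
Then $f_2f_3\in R_2$ takes the values $1,0,0$ at $t_1,t_2,t_3$.
Hence the projection of $A$ to any three coordinates is $Z^3$.
It follows that if $u$ is fixed by $A$, then $u_t\in V_L^Z$ for all $t$.
Since $(V_L^Z)_1=0$ and $i\le3$, only one $u_t$ has positive weight.
Thus
$$(U^A)_i=\bigoplus_{t\in F^\times}(V_L^Z)_i.$$
The projection of $P$ to each coordinate is $E$, and hence $(U^P)_i=\bigoplus_t(V_L^E)_i$.
The group $\Gamma$ permutes the summands regularly.
Therefore $(U^G)_i\cong(V_L^E)_i$, and the assertion follows from Lemma \ref{L:fix}.
\end{proof}

\begin{lemma}\label{L:tw}
For $g\in G\setminus\{1\}$, we have $\rho(U,g)\ge4$.
\end{lemma}
\begin{proof}
First, let $g=(z,x)\in P$.
We use \eqref{E:add} and Lemma \ref{L:E8wt}.
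If $x\neq0$, then the linear map $x$ is non-zero at $2^{r-1}$ points or more.
The corresponding components of $g$ have order $2$ or $4$, so $\rho(U,g)\ge2^{r-1}/16\ge4$.
If $x=0$, then $z\ne0$.
By the minimum distance of the second order Reed--Muller code, $z$ is non-zero at $2^{r-2}$ points or more.
The corresponding components have order $2$, so $\rho(U,g)\ge2^{r-2}/4\ge8$.

Next, let $g\notin P$, and let $\ell\ge3$ be the order of its image in $\Gamma$.
Then $g$ preserves $\h^{\oplus n}$ and permutes the $n$ summands in cycles of length $\ell$.
Hence its characteristic polynomial on $\h^{\oplus n}$ is a polynomial in the $\ell$-th power of the variable.
In other words, the $8n$ numbers $\lambda_j$ in Lemma \ref{L:lat} (1) can be partitioned into cosets of $(1/\ell)\Z/\Z$.
Each coset has at least $\lfloor\ell/2\rfloor\ge\ell/3$ elements in $[1/4,3/4]$.
Therefore
$$\rho(U,g)\ge\frac14\cdot\frac{8n}{3}\cdot\frac{3}{16}=\frac n8>4.\qedhere$$
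\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main} (1)]
We apply Proposition \ref{P:orb} to $U$ and $G$.
The conditions (I) and (III) hold by Lemma \ref{L:tw} and Proposition \ref{P:H3}.
By Lemma \ref{L:perm}, $\rho(U,\gamma)=(n^2-1)/(3n)$, and (II) follows from $n\equiv1\pmod3$.
Hence we obtain a holomorphic VOA $\widetilde U_G$ of central charge $8n$, which satisfies \eqref{E:min} by Lemma \ref{L:UG}.

Let $L_t(m)$ denote the Virasoro operators of the tensor factor indexed by $t$.
The vectors
\begin{equation}\label{E:wt4}
\sum_tL_t(-4)\1,\qquad\sum_tL_t(-2)^2\1,\qquad\sum_{t\neq t'}L_t(-2)L_{t'}(-2)\1
\end{equation}
are linearly independent and fixed by $G$.
Thus the minimal weight is exactly $4$.
\end{proof}

\section{Central charges of holomorphic VOAs of minimal weight four}
In this section, we complete the proof of the main theorem.
Let $\mathcal N$ be the set of integers $n\ge7$ for which there exists a holomorphic VOA of central charge $8n$ and minimal weight $4$.
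By the previous section, $2^r-1\in\mathcal N$ for all odd $r\ge7$.

\begin{proposition}\label{P:mult}
Let $n\in\mathcal N$ and let $m$ be a positive integer.
Then $nm\in\mathcal N$ in each of the following cases:
\begin{enumerate}[{\rm (a)}]
\item $3\nmid m$ or $3\mid n$;
\item $m=3(3^s-1)/2$ for an odd integer $s\ge5$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $m>1$.
Let $V$ be a holomorphic VOA of central charge $8n$ and minimal weight $4$.
Let $G$ be any transitive group of permutations of the factors of $V^{\otimes m}$.
By \eqref{E:min}, the subspace of $V^{\otimes m}$ of weights $1$, $2$ and $3$ is spanned by the conformal vectors of the factors and their images under $L(-1)$.
Hence $(V^{\otimes m})^G$ satisfies \eqref{E:min}.
It also contains three independent vectors of weight $4$ as in \eqref{E:wt4}.
By Lemma \ref{L:perm}, $\rho(V^{\otimes m},g)\ge n/2>3$ for $g\in G\setminus\{1\}$.
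Thus it suffices to find a transitive group $G=P\rtimes\Gamma$ satisfying (II) and (III) of Proposition \ref{P:orb}.

In the case (a), we take $P=1$ and an $m$-cycle $\gamma$.
By Lemma \ref{L:perm}, $\rho(V^{\otimes m},\gamma)=n(m^2-1)/(3m)$, which belongs to $(1/m)\Z$.

In the case (b), let $\xi$ be a generator of $\F_{3^s}^\times$ and set $Q=\langle\xi^2\rangle$.
Its order $k=(3^s-1)/2$ is prime to $3$.
Since $s$ is odd, $\F_{3^s}^\times=Q\cup(-Q)$.
We index the $m=3k$ factors by $\F_3\times Q$.
Let $f\in P:=\Hom(\F_{3^s},\F_3)$ and $\gamma$ act by
$$f:(i,t)\mapsto(i+f(t),t),\qquad\gamma:(i,t)\mapsto(i,\xi^2t).$$
Then $P$ acts faithfully, $\Gamma=\langle\gamma\rangle$ normalizes $P$, and $P\rtimes\Gamma$ is transitive.
Since $\gamma$ is a product of three $k$-cycles, $\rho(V^{\otimes m},\gamma)=n(k^2-1)/k$, and (II) holds.
The $\Gamma$-module $P^*$ is $\F_{3^s}$, on which $\gamma$ has the eigenvalues $\xi^{2\cdot3^j}$.
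By Lemma \ref{L:coh} (2), every eigenvalue of $\gamma$ on $H^3(P,\C^\times)$ has the form $\xi^e$, where $e$ is a sum of four or six powers of $3$.
Since $2s>6$, we have $\xi^e\neq1$ by Lemma \ref{L:digit}.
Hence (III) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main} (2)]
Replacing $N$ by $3N$, we may assume that $3\mid N$.
Let $r$ be a prime with $r>\max\{N,6\}$, and set $n_0=2^r-1$ and $k=(3^r-1)/2$.
Both integers are odd.
Modulo a prime divisor $q$ of $n_0$ (resp.\ $k$), the integer $2$ (resp.\ $3$) has order $r$, and hence $q>r$.
Therefore $n_0$ and $k$ are prime to $N$.

Assume that $3\nmid a$.
Every positive integer $m$ with $n_0m\equiv a\pmod N$ is prime to $3$, so $n_0m\in\mathcal N$ by Proposition \ref{P:mult} (a).

Assume that $3\mid a$.
By Proposition \ref{P:mult} (b), we have $3kn_0\in\mathcal N$, and then $3kn_0m\in\mathcal N$ for all $m\ge1$ by (a).
This integer belongs to $a+N\Z$ whenever $kn_0m\equiv a/3\pmod N$.

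In both cases, $m$ runs over the positive elements of a residue class modulo $N$, and we obtain the desired progression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main} (3)]
Set $n=c/8\ge200\,000$.
The integers $127=2^7-1$ and $511=2^9-1$ are coprime and belong to $\mathcal N$.
There are exactly three pairs of integers $(m_1,m_2)$ such that
$$n=127m_1+511m_2,\qquad1\le m_2\le381.$$
Since $511\cdot381=194\,691<n$, all of them have $m_1>0$.
Consecutive pairs differ by $(-511,127)$, and both entries are prime to $3$.
Hence $3\mid m_1$ for only one pair, and $3\mid m_2$ for only one pair.
We choose a pair with $3\nmid m_1m_2$.

By Proposition \ref{P:mult} (a), there are holomorphic VOAs $V'$ and $V''$ of minimal weight $4$ whose central charges are $8\cdot127m_1$ and $8\cdot511m_2$.
Then $V=V'\otimes V''$ is a holomorphic VOA of central charge $c$.
By \eqref{E:min}, $V_1=0$, the space $V_2$ is spanned by the conformal vectors of $V'$ and $V''$, and $V_3=L(-1)V_2$.
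\end{proof}

\begin{remark}
The smallest central charge given by Theorem \ref{Thm:main} (1) is $1016$.
By Proposition \ref{P:mult}, the minimal weight $4$ also occurs for $c=1016m$ whenever $3\nmid m$; for example, $2032\equiv16\pmod{32}$.
We have not tried to optimize the constant in Theorem \ref{Thm:main} (3).
\end{remark}

\begin{remark}\label{R:open}
The following questions are not answered by our method.
\begin{enumerate}[(1)]
\item Does the minimal weight $4$, or even $3$, occur for all large $c\in8\Z$?
Our construction requires that $c/8$ has a divisor of the form $2^r-1$ with odd $r\ge7$.
\item Is there a holomorphic VOA of minimal weight at least $5$?
The vectors \eqref{E:wt4} are fixed by every automorphism which permutes the tensor factors, so another kind of construction is necessary.
\end{enumerate}
\end{remark}

\end{document}
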